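\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\td}{\text{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[]{The topology of toric ALE gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth, Ricci flat, toric ALE gravitational instanton which is not hyper-K\"ahler must satisfy $7\leq |\Gamma|\leq b_2\leq 3\min(b_2^+,b_2^-)$, where $\Gamma$ is the group at infinity. No Hermitian structure is assumed. The conjecture of Gibbons and Bando-Kasue-Nakajima therefore holds for all toric instantons with $b_2\leq 6$, with $\min(b_2^+,b_2^-)\leq 2$, or with $b_2<|\Gamma|$. The proof rewrites the absence of conical singularities as a system of quadratic equations with rational coefficients, and combines a sharp bound on its geometric solution with the fact that it has no other real solution. The toric conjecture for arbitrary topology remains open.
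\end{abstract}

\maketitle

\section{Introduction}

An asymptotically locally Euclidean (ALE) gravitational instanton is a complete Ricci flat four-manifold $(M,g)$ which approaches $\mathbb{R}^4/\Gamma$ at infinity, for a finite group $\Gamma$ acting freely on $S^3$. All known simply-connected examples are hyper-K\"ahler, and these were classified by Kronheimer~\cite{Kronheimer}. It has long been expected that the list is complete.

\begin{conjecture}[Gibbons \cite{Gibbons}, Bando-Kasue-Nakajima \cite{BKN}]\label{conj}
A simply-connected Ricci flat ALE four-manifold is hyper-K\"ahler for one of its orientations.
\end{conjecture}

Nakajima~\cite{Nakajima} established this when $\Gamma\subset SU(2)$ and $M$ has a spin structure compatible with the end. In this note we consider instead the toric case, in which a two-torus acts effectively by isometries.

Toric symmetry alone does not force special geometry. Li and Sun~\cite{LS1} constructed infinitely many toric asymptotically flat instantons which are Hermitian for neither orientation, and asymptotically locally flat examples have since been found~\cite{ADN2,DMT,Jones}. In the ALE case there is a toric Ricci flat metric for every admissible rod structure, but it generally has conical singularities along the axes~\cite{LS1,KL}. The problem is to decide if these can ever be removed outside the Gibbons-Hawking family.

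Three classes of toric ALE instantons have been settled. Araneda and Lucietti~\cite{AL}, adapting work of Biquard and Gauduchon~\cite{BG}, showed that the only Hermitian non-K\"ahler one is Eguchi-Hanson. By \cite[Theorem 7.4]{LS1} this is the class with $b_2^+=1$. Li and Sun~\cite[Propositions A.21, A.24]{LS2} proved the conjecture when $M$ is spin or $\Gamma=\mathbb{Z}_2$. Most recently, Andersson, Dahl and Nilsson (ADN)~\cite{ADN3} proved it when $\Gamma$ is conjugate into $SU(2)$, which includes all groups of order $1,2,3,4$ and $6$. They use their closed formula for toric instantons~\cite{ADN1}, which is also our starting point. Their argument stops at the lens space $L(5,2)$, and already leaves open a rod structure with $b_2=4$.

We will show that the topology of a toric counterexample must grow with its group at infinity, and use this to exclude all small topologies. Our main result is the following.

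\begin{theorem}\label{thm:main}
Let $(M,g)$ be a toric ALE instanton with group at infinity $\Gamma$. Then either $(M,g)$ is a Gibbons-Hawking metric with $|\Gamma|$ collinear centres, so that it is hyper-K\"ahler and $b_2(M)=|\Gamma|-1$, or
\begin{equation}\label{eq:main}
7\leq |\Gamma|\leq b_2(M)\leq 3\min\big(b_2^+(M),\,b_2^-(M)\big)\; .
\end{equation}
\end{theorem}

In particular, every toric ALE instanton obeys the sharp inequality
\[
\chi(M)\geq |\Gamma|\; ,
\]
with equality precisely when it is hyper-K\"ahler. Moreover, Conjecture \ref{conj} holds for toric instantons with $b_2\leq 6$, and for those with $b_2^+\leq 2$ or $b_2^-\leq 2$, whatever the group at infinity. This contains the Hermitian classification of \cite{AL}. For any fixed value of $b_2^+$ or $b_2^-$, only finitely many groups can occur for a toric counterexample.

The second and third inequalities in \eqref{eq:main} come from a comparison of the rod vectors with those of the Gibbons-Hawking metrics (Proposition \ref{prop:comparison}). The third is an ALE counterpart of the inequality $\chi\geq 3|\tau|$ found by Li and Sun for compact toric Einstein manifolds~\cite{LS2}. The first inequality requires us to exclude $L(5,2)$ for an arbitrary number of fixed points, and here the argument is arithmetic. We show that a smooth rod structure splits the intersection form over a number field of odd degree. This leads to a quadratic residue condition on the lens space at infinity (Proposition \ref{prop:residue}), which $L(5,2)$ violates.

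We stress that we do not prove Conjecture \ref{conj} for all toric instantons, and that we say nothing about instantons without symmetry. The smallest case not covered by our results has cross-section $L(7,2)$ and $b_2=7$.

\section{Toric ALE instantons}

We begin by collecting the known facts that we will use.

\begin{definition}
A toric ALE instanton is a smooth, complete, connected, orientable, Ricci flat four-manifold $(M,g)$ such that:
\begin{itemize}
\item The two-torus acts effectively on $M$ by isometries.
\item The complement of a compact set is diffeomorphic to the complement of a ball in $\mathbb{R}^4/\Gamma$, where $\Gamma\subset O(4)$ is finite and acts freely on $S^3$.
\item On this end $|\nabla^k(g-g_0)|=O(R^{-k-\delta})$ for some $\delta>0$ and all $k\geq 0$, where $g_0$ is the flat metric and $R$ is its radius function.
\end{itemize}
\end{definition}

The following description can be found in \cite[Section 2]{ADN3}. The manifold is simply connected, all stabilisers are connected, and there are $n\geq1$ fixed points. Weyl-Papapetrou coordinates $(\rho,z)$ identify the orbit space with the half-plane $\rho\geq 0$. The fixed points $z_1<\dots<z_n$ divide its boundary into rods $I_0,\dots,I_n$, and on $I_j$ a $2\pi$-periodic Killing field $v_j$ vanishes. This is the rod vector, which is defined up to sign.

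Smoothness means that each pair $(v_{j-1},v_j)$ is a basis of the lattice of the torus. Let $\det$ be either of the two area forms for which this lattice has unit covolume, and choose signs so that $\det(v_{j-1},v_j)=1$. Then
\begin{equation}\label{eq:vreg}
v_{j-1}+v_{j+1}=l_jv_j\; ,\qquad l_j\in\mathbb{Z}\; ,\qquad 1\leq j\leq n-1\; .
\end{equation}
We will write
\[
T_{jk}:=\det(v_j,v_k)\; ,
\]
so $T_{j-1,j+1}=l_j$. The topology is determined by these integers as follows.
\begin{itemize}
\item We have $\chi(M)=n$ and $b_2(M)=n-1$.
\item For one of the two orientations, the intersection form is the tridiagonal matrix $Q$ with $Q_{jj}=-l_j$ and $Q_{j,j\pm1}=1$.
\item The group $\Gamma$ is cyclic of order $p=|T_{0n}|=|\det Q|$, and $S^3/\Gamma$ is the lens space $L(p,q)$ with $q=T_{1n}$.
\item The group $\Gamma$ is conjugate into $SU(2)$ iff $q\equiv\pm1 \pmod p$.
\end{itemize}
The lens space determines $q$ modulo $p$ up to sign and inversion.

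We now state the part of the ADN formula which concerns the rod vectors. For a signed measure $\mu$ on $\mathbb{R}$ with finite support, let $H_s(\mu)$ be the determinant of the $s\times s$ matrix of moments $\int t^{a+b}\,\td\mu$, $0\leq a,b<s$, with $H_0=1$. Define
\[
\epsilon_{ji}:=\begin{cases}-1 & i\leq j\\ +1 & i>j\end{cases}\; ,\qquad 0\leq j\leq n\; ,\quad 1\leq i\leq n\; .
\]

\begin{prop}[ADN \cite{ADN1}, {\cite[Section 4]{ADN3}}]\label{prop:ADN}
Let $(M,g)$ be a toric ALE instanton. There are weights $w_1,\dots,w_n>0$, an integer $0\leq r\leq n-1$ and a basis of the Lie algebra of the torus in which the rod vectors are, up to sign,
\begin{equation}\label{eq:rodv}
v_j=(X_j,Y_j):=\big(H_r(\mu_j),\,H_{r+1}(\mu_j)\big)\; ,\qquad \mu_j:=\sum_{i=1}^n\epsilon_{ji}\,w_i\,\delta_{z_i}\; .
\end{equation}
If $r=0$ or $r=n-1$, then $(M,g)$ is a Gibbons-Hawking metric with $n=|\Gamma|$ collinear centres.
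\end{prop}

\begin{example}
For $r=0$ we have $v_j=(1,\sum_i\epsilon_{ji}w_i)$. Smoothness forces the weights to be equal, and then $T_{jk}=k-j$. For $r=1$ we recover the Hermitian rod vectors of \cite{AL}. In that case $-X_j$ is the slope on $I_j$ of the function $f(z)=\sum_iw_i|z-z_i|$ that governs the Tod metric near the axis.
\end{example}

We will also use the main result of \cite{ADN3}.

\begin{prop}[ADN \cite{ADN3}]\label{prop:SU2}
A toric ALE instanton with $q\equiv\pm1\pmod p$ is a Gibbons-Hawking metric with $p$ collinear centres.
\end{prop}

In the next two sections $(M,g)$ denotes a toric ALE instanton with
\begin{equation}\label{eq:r}
1\leq r\leq n-2\; .
\end{equation}
By Proposition \ref{prop:ADN}, this covers every instanton which is not of Gibbons-Hawking type.

\section{Global analysis of the rod structure}

The Hankel determinants in \eqref{eq:rodv} are sums of positive terms with signs. For $S\subset\{1,\dots,n\}$ let
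\[
P_S:=\prod_{i\in S}w_i\prod_{\substack{i,k\in S\\ i<k}}(z_i-z_k)^2>0\; .
\]
The Cauchy-Binet formula gives Heine's identity~\cite[Chapter II]{Szego},
\begin{equation}\label{eq:Heine}
H_s(\mu_j)=\sum_{|S|=s}P_S\prod_{m\in S}\epsilon_{jm}\; .
\end{equation}
To see when both signs occur we will use an elementary fact.

\begin{lemma}\label{lem:parity}
Let $I$ be a nonempty proper subset of a set with $N$ elements, and let $1\leq r\leq N-1$. Then $|S\cap I|$ takes both even and odd values as $S$ ranges over the subsets of size $r$.
\end{lemma}

\begin{proof}
Choose $i\in I$, $i'\notin I$ and $r-1$ further elements. Adjoining $i$ or $i'$ to the latter gives two subsets of opposite parity.
\end{proof}

Since $\mu_0$ is positive and $\mu_n=-\mu_0$, we have
\begin{equation}\label{eq:ends}
X_0,Y_0>0\; ,\qquad X_n=(-1)^rX_0\; ,\qquad Y_n=(-1)^{r+1}Y_0\; .
\end{equation}
Lemma \ref{lem:parity} and \eqref{eq:Heine} give $|X_j|<X_0$ for $0<j<n$, and hence
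\begin{equation}\label{eq:diamond}
v_j\neq\pm v_0\; ,\qquad v_j\neq\pm v_n\; ,\qquad 0<j<n\; .
\end{equation}
This is part of the diamond inequality of \cite{ADN2}. The idea of this section is to apply the same positivity to the orthogonal polynomials of the measures $\mu_j$, evaluated at the fixed points. Define
\begin{equation}\label{eq:psi}
\psi_j(t):=\sum_{|S|=r}P_S\prod_{m\in S}\epsilon_{jm}(t-z_m)\; .
\end{equation}
For $r=1$ the polynomial $-\psi_j$ is the restriction of $f$ to $I_j$.

\begin{lemma}\label{lem:psi}
The coefficient of $t^r$ in $\psi_j$ is $X_j$, and
\begin{equation}\label{eq:orth}
\int t^s\psi_j\,\td\mu_j=0\quad(0\leq s<r)\; ,\qquad \int t^r\psi_j\,\td\mu_j=Y_j\; .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:Heine}. Let $m_s$ be the moments of $\mu_j$. Consider the determinant of size $r+1$ with rows $(m_s,\dots,m_{s+r})$, $0\leq s<r$, and last row $(1,t,\dots,t^r)$. Subtracting $t$ times each column from the next reduces it to $\det(t\,m_{a+b}-m_{a+b+1})_{0\leq a,b<r}$, which equals \eqref{eq:psi} by Heine's identity. Integrating against $t^s\,\td\mu_j$ replaces the last row by $(m_s,\dots,m_{s+r})$. For $s<r$ two rows then coincide, and for $s=r$ we obtain $H_{r+1}(\mu_j)$.
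\end{proof}

\begin{lemma}\label{lem:phi}
The numbers $\beta_i:=\psi_i(z_i)$ are nonzero. The ratios
\[
\phi_{ji}:=\psi_j(z_i)/\beta_i
\]
satisfy $\phi_{i-1,i}=\phi_{ii}=1$ and $|\phi_{ji}|\leq 1$. The inequality is strict unless $j\in\{i-1,i\}$ or $(j,i)\in\{(0,n),(n,1)\}$.
\end{lemma}

\begin{proof}
Only subsets with $i\notin S$ contribute to $\psi_j(z_i)$. For $m\neq i$ we have $z_i-z_m=-\epsilon_{im}|z_i-z_m|$, and $\epsilon_{im}\epsilon_{jm}=-1$ exactly when $m$ belongs to
\[
I_{ji}:=\{m\neq i\;:\;\min(i,j)<m\leq\max(i,j)\}\; .
\]
Therefore
\[
\psi_j(z_i)=(-1)^r\sum_{|S|=r,\ i\notin S}(-1)^{|S\cap I_{ji}|}\;P_S\prod_{m\in S}|z_i-z_m|\; .
\]
The set $I_{ji}$ is empty iff $j\in\{i-1,i\}$, and then all terms have the same sign. Thus $\beta_i\neq0$, and $\phi_{ji}$ is an average of the signs $(-1)^{|S\cap I_{ji}|}$ with positive weights. The set $I_{ji}$ consists of all $m\neq i$ iff $(j,i)$ is $(0,n)$ or $(n,1)$. In the remaining cases both signs occur, by \eqref{eq:r} and Lemma \ref{lem:parity} with $N=n-1$.
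\end{proof}

We now impose the absence of conical singularities. From here on the signs of the rod vectors are those in \eqref{eq:rodv}. We normalise $x_j:=X_j/X_0$ and $y_j:=Y_j/Y_0$.

\begin{prop}\label{prop:bilinear}
The numbers $w_i\beta_i^2$ are all equal. For one choice of area form we have $\det(v_{j-1},v_j)=1$ for all $j$, and
\begin{equation}\label{eq:T}
T_{jk}=\sum_{i=j+1}^k\phi_{ji}\,\phi_{ki}\; ,\qquad j<k\; .
\end{equation}
Furthermore, $x_j$ and $y_j$ are rational, and for all $0\leq j,k\leq n$,
\begin{equation}\label{eq:bilinear}
\sum_{i=1}^n\epsilon_{ki}\,\phi_{ji}\,\phi_{ki}=p\,x_jy_k\; .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:psi},
\begin{equation}\label{eq:XY}
\int\psi_j\psi_k\,\td\mu_k=X_jY_k\; .
\end{equation}
Exchanging $j$ and $k$ and subtracting, we find for $j<k$,
\[
X_kY_j-X_jY_k=2\sum_{i=j+1}^kw_i\,\psi_j(z_i)\psi_k(z_i)\; .
\]
For $j=k-1$ the right hand side is $2w_k\beta_k^2>0$. Consecutive rod vectors are bases of the same lattice, so this number is independent of $k$. Call it $2\kappa$. Then $\det(v_j,v_k)=(X_kY_j-X_jY_k)/(2\kappa)$ is the required area form, and substituting $w_i=\kappa/\beta_i^2$ gives \eqref{eq:T}.

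By \eqref{eq:ends} we have $p=|T_{0n}|=X_0Y_0/\kappa$, so dividing \eqref{eq:XY} by $\kappa$ gives \eqref{eq:bilinear}. Finally, $x_j$ and $y_j$ are the values at $v_j$ of two linear forms which take the values $\pm1$ at the independent lattice vectors $v_0$ and $v_n$. Hence they are rational.
\end{proof}

This yields our comparison with the Gibbons-Hawking metrics, for which $|T_{jk}|=k-j$.

\begin{prop}\label{prop:comparison}
If $0\leq j<k\leq n$ and $k-j\geq2$, then
\begin{equation}\label{eq:comparison}
|\det(v_j,v_k)|<k-j\; .
\end{equation}
In particular, $l_j\in\{-1,0,1\}$ for all $j$, and $|\Gamma|\leq b_2(M)$.
\end{prop}

\begin{proof}
The sum \eqref{eq:T} has $k-j$ terms, each of modulus at most one, so it suffices to find one of smaller modulus. If $(j,k)\neq(0,n)$, then $|\phi_{k,j+1}|<1$ by Lemma \ref{lem:phi}. If $(j,k)=(0,n)$, then $|\phi_{02}|<1$, since $n\geq3$. The last statement follows from the cases $k-j=2$ and $(j,k)=(0,n)$, because $T_{jk}$ is an integer.
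\end{proof}

\begin{example}
The chain $(l_j)=\pm(1,-1,1,-1)$ has $n=5$ and cross-section $L(5,2)$. It satisfies the diamond inequality and is not excluded by the argument of \cite{ADN3}. Proposition \ref{prop:comparison} rules it out, together with every rod structure that contains it as a consecutive block.
\end{example}

\section{Arithmetic of smooth instantons}

Inequality \eqref{eq:comparison} does not exclude a given lens space once there are many fixed points. In this section we obtain an obstruction which is independent of $n$.

It is convenient to write \eqref{eq:bilinear} in matrix form. Split the $(n+1)\times n$ matrix $(\phi_{ji})$ as $U+L$, where $U$ contains the entries with $i>j$ and $L$ those with $i\leq j$. By Lemma \ref{lem:phi}, these have the following shape:
\begin{itemize}
\item The last row of $U$ vanishes, and its other rows form an upper triangular matrix with unit diagonal.
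\item The first row of $L$ vanishes, and its other rows form a lower triangular matrix with unit diagonal.
\end{itemize}
We call any pair of matrices of this shape \emph{admissible}. Both members of an admissible pair are injective. Regarding $x$ and $y$ as column vectors, \eqref{eq:bilinear} reads
\begin{equation}\label{eq:matrix}
(U+L)(U-L)^{t}=p\,xy^{t}\; .
\end{equation}
This is a system of quadratic equations with rational coefficients. Neither the weights nor the rod lengths appear in it.

Let $a\in\mathbb{R}^n$ be the vector with $a_i=\phi_{0i}$, which is the first row of both $U+L$ and $U-L$. Equation \eqref{eq:matrix} gives
\begin{equation}\label{eq:a}
(U+L)a=p\,x\; ,\qquad (U-L)a=p\,y\; ,\qquad |a|^2=p\; .
\end{equation}

\begin{lemma}\label{lem:split}
Let $E_+:=\ker(U-L)$, $E_-:=\ker(U+L)$ and $Z:=\diag(z_1,\dots,z_n)$. There is an orthogonal decomposition
\begin{equation}\label{eq:split}
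\mathbb{R}^n=E_+\oplus\mathbb{R}a\oplus E_-\; ,\qquad \dim E_+=r\; ,
\end{equation}
and $ZE_+$ is orthogonal to $E_-$.
\end{lemma}

\begin{proof}
To a polynomial $h$ associate the vector with components $h(z_i)/\beta_i$. Let $\mathcal{P}_s$ be the image of the polynomials of degree less than $s$, which has dimension $s$ for $s\leq n$. Since $w_i=\kappa/\beta_i^2$, the $j$th component of $U-L$ applied to the image of $h$ is $\kappa^{-1}\int h\psi_j\,\td\mu_j$. Thus \eqref{eq:orth} gives $\mathcal{P}_r\subset E_+$. The rows of $U+L$ are the images of the $\psi_j$, so $\mathcal{P}_{r+1}^\perp\subset E_-$.

Now $E_+$ and $E_-$ are both orthogonal to $a$, and they intersect trivially because $U$ is injective. Since $\dim\mathcal{P}_r+\dim\mathcal{P}_{r+1}^\perp=n-1$, both inclusions are equalities and \eqref{eq:split} follows. The last claim is the inclusion $Z\mathcal{P}_r\subset\mathcal{P}_{r+1}$.
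\end{proof}

The next result is the key step. It is a convexity argument, and it uses the positivity of the rod lengths. A convex potential in a different parametrisation has been used for asymptotically flat instantons by Aksteiner~\cite{Aksteiner}.

\begin{prop}\label{prop:unique}
The pair $(U,L)$ is the only real admissible solution of \eqref{eq:matrix}.
\end{prop}

\begin{proof}
Let $(\hat U,\hat L)$ be a real admissible solution. The antisymmetric and symmetric parts of \eqref{eq:matrix} give
\[
\hat L\hat U^t-\hat U\hat L^t=LU^t-UL^t\; ,\qquad \hat U\hat U^t-\hat L\hat L^t=UU^t-LL^t\; .
\]
The matrices $UL^t$ and $\hat U\hat L^t$ are strictly upper triangular, so the first equation shows that they are equal. Write $\hat U=UR$, where $R$ is an $n\times n$ upper triangular matrix with unit diagonal. Then $\hat L=L(R^{-1})^t$. In terms of the positive definite matrix $S:=RR^t$, the second equation becomes
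\begin{equation}\label{eq:S}
U(S-1)U^t=L(S^{-1}-1)L^t\; .
\end{equation}

The first row of \eqref{eq:S} says that $a^t(S-1)U^t=0$, so $Sa=a$ and $S-1$ takes values in $a^\perp$. Let $J$ be the orthogonal involution equal to $1$ on $E_+\oplus\mathbb{R}a$ and to $-1$ on $E_-$. By the definition of $E_\pm$ we have $U=LJ$ on $a^\perp$. Hence the left hand side of \eqref{eq:S} is $LJ(S-1)JL^t$, and the injectivity of $L$ gives $JSJ=S^{-1}$.

The symmetric matrix $\Sigma:=\log S$ therefore annihilates $a$ and anticommutes with $J$, so it maps $E_\pm$ into $E_\mp$. Computing traces in an orthonormal basis adapted to \eqref{eq:split}, and using that $ZE_+$ is orthogonal to $E_-$, we find $\tr\Sigma=0$ and $\tr(Z\Sigma)=0$. Summation by parts then gives
\begin{equation}\label{eq:sigma}
\sum_{j=1}^{n-1}(z_{j+1}-z_j)\,\sigma_j=0\; ,\qquad \sigma_j:=\sum_{i>j}\Sigma_{ii}\; .
\end{equation}

We claim that $\sigma_j\leq0$. Let $W_j\subset\mathbb{R}^n$ be the span of the last $n-j$ coordinate vectors, and let $S_j$ be the corresponding diagonal block of $S$. The shape of $R$ implies $\det S_j=1$. Choose an orthonormal basis $(e_\alpha)$ of $W_j$ which diagonalises $S_j$. The spectral theorem and the strict concavity of the logarithm give
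\[
\langle\Sigma e_\alpha,e_\alpha\rangle\leq\log\langle Se_\alpha,e_\alpha\rangle\; ,
\]
with equality iff $e_\alpha$ is an eigenvector of $S$. Summing over $\alpha$ we obtain $\sigma_j\leq\log\det S_j=0$, and equality implies that $S$ preserves $W_j$.

Since all rod lengths are positive, \eqref{eq:sigma} forces $\sigma_j=0$ for every $j$. Hence $S$ preserves every $W_j$, and being symmetric it is diagonal. The conditions $\det S_j=\det S=1$ now give $S=1$. Thus $R$ is orthogonal and triangular with unit diagonal, so $R=1$.
\end{proof}

\begin{prop}\label{prop:odd}
The field $F\subset\mathbb{R}$ generated by the numbers $\phi_{ji}$ has finite odd degree over $\mathbb{Q}$.
\end{prop}

\begin{proof}
The admissible solutions of \eqref{eq:matrix} are the zeros of a set of polynomials with rational coefficients. There is a real zero, so by the Tarski-Seidenberg principle~\cite{BCR} there is one with real algebraic coordinates. By Proposition \ref{prop:unique} this is $(U,L)$, so $F$ is a number field. Any embedding $F\to\mathbb{R}$ sends $(U,L)$ to a real admissible solution, and so fixes every $\phi_{ji}$. Hence $F$ has exactly one real embedding. Its other complex embeddings come in conjugate pairs, so its degree is odd.
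\end{proof}

The subspaces $E_\pm$ and the vector $a$ are defined over $F$. We now regard $E_\pm$ as quadratic spaces over $F$, by restricting the standard form on $F^n$, and relate them to the topology of $M$.

\begin{lemma}\label{lem:Q}
Over $F$, the intersection form $Q$ is isometric to $E_+\oplus(-E_-)$. Consequently, $\{b_2^+,b_2^-\}=\{r,n-1-r\}$, and in the Witt ring $W(F)$,
\begin{equation}\label{eq:Witt}
Q+n\langle1\rangle-\langle p\rangle=2E_+\; .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_n$ be the standard basis of $F^{n+1}$, and let $V$ be the span of the $n-1$ independent vectors
\[
u_k:=e_{k-1}-l_ke_k+e_{k+1}\; ,\qquad 1\leq k\leq n-1\; .
\]
By \eqref{eq:T}, the matrix $UL^t$ has entries $\det(v_j,v_k)$ for $j<k$ and zero otherwise. Together with \eqref{eq:vreg} this gives $UL^tu_k=e_k$, and hence $u_j^tUL^tu_k=Q_{jk}$. So $Q$ is the quadratic form on $V$ given by
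\[
u^tUL^tu=|u_+|^2-|u_-|^2\; ,\qquad u_\pm:=\tfrac12(U\pm L)^tu\; .
\]
The vector $u_\pm$ is orthogonal to $\ker(U\pm L)=E_\mp$. It is also orthogonal to $a$, by \eqref{eq:a}, because \eqref{eq:vreg} implies $x^tu=y^tu=0$ on $V$. Thus $u_\pm\in E_\pm$.

If $u_+=u_-=0$, then $U^tu=L^tu=0$, and admissibility gives $u=0$. Hence $u\mapsto(u_+,u_-)$ is an isomorphism from $V$ to $E_+\oplus E_-$, which proves the first claim. Finally, \eqref{eq:a} and \eqref{eq:split} give $E_++E_-+\langle p\rangle=n\langle1\rangle$ in $W(F)$. Eliminating $E_-$ yields \eqref{eq:Witt}.
\end{proof}

The left hand side of \eqref{eq:Witt} is defined over $\mathbb{Q}$ and depends only on the topology. Its divisibility by two is a real restriction.

\begin{prop}\label{prop:residue}
Let $\ell\equiv1\pmod 4$ be a prime which divides $p$ to an odd power. Then $q$ is a square modulo $\ell$.
\end{prop}

\begin{proof}
Since $[F:\mathbb{Q}]$ is odd, some completion $K$ of $F$ above $\ell$ has odd degree over $\mathbb{Q}_\ell$. As $-1$ is a square in $\mathbb{Q}_\ell$, we have $2W(K)=0$, so the left hand side of \eqref{eq:Witt} vanishes in $W(K)$. Springer's theorem states that the map of Witt rings induced by an extension of odd degree is injective~\cite[Chapter VII]{Lam}. Therefore
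\begin{equation}\label{eq:local}
Q+n\langle1\rangle-\langle p\rangle=0\qquad\text{in }W(\mathbb{Q}_\ell)\; .
\end{equation}

Next we determine $Q$ over $\mathbb{Z}_\ell$. It is tridiagonal with ones next to the diagonal, so its cokernel is generated by the first basis vector and is cyclic of order $p$. As $\ell$ is odd, $Q$ can be diagonalised over $\mathbb{Z}_\ell$, and it follows that
\[
Q\cong Q_0\oplus\langle pc\rangle\; ,
\]
where $Q_0$ is unimodular and $c$ is a unit. The value of $Q^{-1}$ on a generator of the cokernel is then $\gamma^2/(pc)$ modulo $\mathbb{Z}_\ell$, for some unit $\gamma$.

On the other hand, by \eqref{eq:vreg} the matrix $Q$ sends the vector $(T_{1n},\dots,T_{n-1,n})$ to $-T_{0n}$ times the first basis vector. Hence $(Q^{-1})_{11}=\pm q/p$, and comparing the two expressions gives $qc\equiv\pm\gamma^2\pmod\ell$.

Write $p=\ell^{v}p'$, with $v$ odd and $p'$ prime to $\ell$. The second residue homomorphism $W(\mathbb{Q}_\ell)\to W(\mathbb{F}_\ell)$ annihilates unimodular forms~\cite[Chapter VI]{Lam}. Applied to \eqref{eq:local}, it gives $\langle p'c\rangle=\langle p'\rangle$ in $W(\mathbb{F}_\ell)$. So $c$ is a square modulo $\ell$. Since $-1$ is also a square, so is $q$.
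\end{proof}

\begin{remark}
The condition is unchanged if $q$ is replaced by $-q$ or by its inverse, so it depends only on the lens space. The squares among the units modulo $5$ are $\pm1$, and every unit modulo $10$ is odd. Hence for $p=5$ or $p=10$ it forces $q\equiv\pm1\pmod p$.
\end{remark}

\section{Classification of smooth instantons}

It remains to bound the signature. We do this with the following lemma on quadratic forms.

\begin{lemma}\label{lem:index}
Let $N$ be a nondegenerate tridiagonal $m\times m$ matrix with ones next to the diagonal and integer diagonal entries $k_1,\dots,k_m\leq1$. Suppose that $N$ has $\nu\geq1$ negative eigenvalues, and that neither $(k_1,k_2)$ nor $(k_{m-1},k_m)$ equals $(1,1)$. Then $m\leq3\nu$.
\end{lemma}

\begin{proof}
Suppose $m\geq3\nu+1$, and let $e_1,\dots,e_m$ be the standard basis. We will find a subspace of dimension $\nu+1$ on which $N\leq0$. This is impossible, since it would intersect a positive definite subspace of dimension $m-\nu$. Note that $N(e_i-e_{i+1})=k_i+k_{i+1}-2\leq0$ for every $i$.

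If $m\geq3\nu+2$, take the mutually orthogonal vectors $e_{3s+1}-e_{3s+2}$, $0\leq s\leq\nu$.

If $m=3\nu+1$ and $k_1\leq0$, take the mutually orthogonal vectors $e_1$ and $e_{3s}-e_{3s+1}$, $1\leq s\leq\nu$. The case $k_m\leq0$ is symmetric.

The final case is $m=3\nu+1$ and $k_1=k_m=1$, so that $k_2,k_{m-1}\leq0$. Take
\[
f_0=e_2-e_1\; ,\qquad f_s=e_{3s}-2e_{3s+1}+e_{3s+2}\quad(0<s<\nu)\; ,\qquad f_\nu=e_{m-1}-e_m\; .
\]
Then $N(f_0)\leq-1$, $N(f_\nu)\leq-1$ and $N(f_s)\leq-2$ for $0<s<\nu$. Consecutive vectors have inner product one, and all other pairs are orthogonal. Hence
\[
N\Big(\sum_sc_sf_s\Big)\leq-\sum_{s=1}^\nu(c_s-c_{s-1})^2\leq0\; . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(M,g)$ is not a Gibbons-Hawking metric with collinear centres. Then \eqref{eq:r} holds by Proposition \ref{prop:ADN}, so the results of the previous two sections apply.

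First, Proposition \ref{prop:SU2} gives $q\not\equiv\pm1\pmod p$. This excludes $p=1,2,3,4,6$, for which $\pm1$ are the only units. If $p=5$, then $q\equiv\pm2$ is not a square modulo $5$, contrary to Proposition \ref{prop:residue}. Hence $|\Gamma|\geq7$.

Secondly, Proposition \ref{prop:comparison} gives $|\Gamma|\leq b_2(M)$. In particular, $n\geq8$.

Finally, let $N$ be either $Q$ or $-Q$. In the second case reverse the sign of every other basis vector, so that the entries next to the diagonal are again ones. The diagonal entries of $N$ lie in $\{-1,0,1\}$ by Proposition \ref{prop:comparison}, and $N$ is indefinite by \eqref{eq:r} and Lemma \ref{lem:Q}. If $l_1=l_2=\pm1$, then \eqref{eq:vreg} gives $v_3=\mp v_0$, which contradicts \eqref{eq:diamond}. Similarly, $l_{n-2}=l_{n-1}=\pm1$ would give $v_{n-3}=\mp v_n$. Lemma \ref{lem:index} therefore applies to both $Q$ and $-Q$, and gives $b_2\leq3b_2^-$ and $b_2\leq3b_2^+$. This establishes \eqref{eq:main}.
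\end{proof}

\begin{thebibliography}{99}

\bibitem{Aksteiner}
S.~Aksteiner, \emph{Pure spinor factorization of Belinski-Zakharov solitons and regular gravitational instantons}, arXiv:2611.03750.

\bibitem{ADN1}
L.~Andersson, M.~Dahl and G.~Nilsson, \emph{On the Geroch conjecture for toric gravitational instantons}, arXiv:2610.41875.

\bibitem{ADN2}
L.~Andersson, M.~Dahl and G.~Nilsson, \emph{Toric gravitational instantons with four fixed points}, arXiv:2611.05333.

\bibitem{ADN3}
L.~Andersson, M.~Dahl and G.~Nilsson, \emph{On the toric Bando-Kasue-Nakajima conjecture}, arXiv:2611.21430.

\bibitem{AL}
B.~Araneda and J.~Lucietti, \emph{All toric Hermitian ALE gravitational instantons}, arXiv preprint, October 2025.

\bibitem{BKN}
S.~Bando, A.~Kasue and H.~Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

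\bibitem{BG}
O.~Biquard and P.~Gauduchon, \emph{On toric Hermitian ALF gravitational instantons}, Commun. Math. Phys. \textbf{399} (2023), 389--422.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{DMT}
M.~Dunajski, L.~Mason and P.~Tod, \emph{The twistor construction of toric gravitational instantons}, arXiv:2610.41867.

\bibitem{Gibbons}
G.~W.~Gibbons, \emph{Gravitational instantons: a survey}, in Mathematical Problems in Theoretical Physics, Lecture Notes in Physics \textbf{116}, Springer, 1980.

\bibitem{Jones}
A.~Jones, \emph{A new toric ALF gravitational instanton}, arXiv:2611.03221.

\bibitem{Kronheimer}
P.~B.~Kronheimer, \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. \textbf{29} (1989), 685--697.

\bibitem{KL}
H.~K.~Kunduri and J.~Lucietti, \emph{On the existence of toric ALE and ALF gravitational instantons}, arXiv:2604.15159.

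\bibitem{Lam}
T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics \textbf{67}, American Mathematical Society, 2005.

\bibitem{LS1}
M.~Li and S.~Sun, \emph{Gravitational instantons and harmonic maps}, arXiv preprint, 2025.

\bibitem{LS2}
M.~Li and S.~Sun, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425.

\bibitem{Nakajima}
H.~Nakajima, \emph{Self-duality of ALE Ricci-flat 4-manifolds and positive mass theorem}, in Recent Topics in Differential and Analytic Geometry, Adv. Stud. Pure Math. \textbf{18-I} (1990), 385--396.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
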